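\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}

\title{The tower algorithm for interval maps: \\ periodic limits and zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Milnor's tower algorithm for piecewise monotone maps of any degree $d$. In positive entropy, we prove that it always tends to a periodic cycle, and we determine the period. It converges whenever the entropy exceeds $\frac12\log\lfloor (d+1)^2/4\rfloor$, and this bound is optimal for every $d\ge2$. In zero entropy, we prove that the slopes tend to $1$ unless the iterates of the map tend to a constant. In the real quadratic family, the algorithm converges exactly when the entropy is zero or larger than $\frac12\log 2$.
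\end{abstract}

\maketitle

\section{Introduction}

A piecewise monotone interval map of positive entropy is semiconjugate to a map whose slope has constant absolute value \cite{MT}. One would like to reach such a model by improving the coordinate one step at a time, as Thurston's iteration does for rational maps. Milnor's \emph{tower algorithm} \cite{Mi} is a procedure of this kind. In this paper we find its limiting behaviour for every map of positive entropy, and for large classes of maps of zero entropy.

\subsection{The algorithm}
Let $I=[0,1]$. Throughout, $f:I\to I$ is \emph{piecewise monotone of degree $d$}. This means that $f$ is continuous, $f(\partial I)\subseteq\partial I$, and $I$ is the union of $d$ maximal intervals of strict monotonicity, the \emph{laps}. These are separated by the \emph{turning points} $c_1<\dots<c_{d-1}$.

There is a unique factorization $f=g\circ h$ in which $h$ is an increasing homeomorphism and $g$ has \emph{constant slope}, that is, $g$ is piecewise linear and $|g'|$ is constant. Set $\Theta(f):=h\circ g$. Starting from $f_0=f$, iteration of $\Theta$ gives
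$$f_n=g_n\circ h_n,\qquad f_{n+1}=h_n\circ g_n .$$
We write $s_n$ for the slope of $g_n$, $H_n:=h_{n-1}\circ\dots\circ h_0$, and $\lambda:=e^{h_{top}(f)}$.

\subsection{Convergence}
Milnor \cite{Mi} asked for which maps the sequence $(f_n)$ converges. He conjectured that, for reasonable $f$, the sequence $(g_n)$ converges and $\log^+ s_n\to h_{top}(f)$.

Tiozzo \cite{Ti} recast the algorithm as an iteration on metrics and related it to the transfer operator. He proved convergence for unimodal maps with $h_{top}(f)>\frac12\log2$, and noted that the proof also covers mixing maps. He also gave divergent examples: a multimodal one, and, by changing coordinates, a unimodal one of each entropy in $(0,\frac12\log 2]$. Starting from his formulation, we prove the following.

\begin{enumerate}
\item For every map of positive entropy, $(f_n)$ tends uniformly to a periodic orbit of $\Theta$. The sequence $(f_n)$ converges if and only if $(g_n)$ does, and this happens if and only if finitely many linear equations on the coordinate hold (Theorem \ref{T:main}, Corollary \ref{C:coord}). This answers Milnor's question in positive entropy.

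\item In degree $d$, the algorithm converges whenever
$$h_{top}(f)>\tfrac12\log\lfloor (d+1)^2/4\rfloor$$
(Theorem \ref{T:threshold}). The case $d=2$ is Tiozzo's threshold. The bound is optimal for every $d\ge 2$ (Proposition \ref{P:sharp}).

\item Suppose that $h_{top}(f)=0$ and that the iterates $f^n$ do not tend to a constant. Then $s_n\to1$, and Milnor's conjecture holds if $d$ is odd or $d\le4$ (Theorem \ref{T:zero}). It can fail for $d=6$ (Proposition \ref{P:six}).

\item For $f(x)=ax(1-x)$, the algorithm converges if and only if $h_{top}(f)=0$ or $h_{top}(f)>\frac12\log2$. If $2^{-k-1}\log2<h_{top}(f)\le2^{-k}\log 2$, it tends to a cycle of period exactly $2^k$ (Corollary \ref{C:quad}). Thus the conjecture fails for an interval of quadratic polynomials.
\end{enumerate}

In zero entropy the transfer operator gives no spectral gap, and the main work is a ratio limit theorem for the variation of $f^n$ (Proposition \ref{P:ratio}). Our results there are not a full classification. We give no general criterion in even degree $d\ge6$, nor for $(f_n)$ when $f$ exchanges the endpoints, nor when $f^n$ tends to a constant. Divergence occurs in each of these cases.

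\section{Metrics and variation}

For an interval $J$, let $V_n(J)$ be the total variation of $f^n$ on $J$. Put $V_n:=V_n(I)$ and $F_n(x):=V_n([0,x])$. In the language of \cite{Ti}, $V_n(\cdot)$ is the $n$-th pullback of the Euclidean metric. We have
\begin{equation}\label{E:pull}
V_{n+1}(J)=V_n(f(J))\qquad\text{if $J$ lies in a lap.}
\end{equation}
Let $\ell(f^n)$ be the number of laps of $f^n$. By Misiurewicz and Szlenk \cite{MS},
$$\lambda=\lim_n \ell(f^n)^{1/n}=\max\{1,\lim_n V_n^{1/n}\}.$$

\begin{lemma}[{\cite[Section 2]{Ti}}]\label{L:formulas}
We have $H_n=F_n/V_n$, $s_n=V_{n+1}/V_n\le d$, and
$$f_n\circ H_n=H_n\circ f,\qquad g_n\circ H_{n+1}=H_n\circ f,\qquad h_n\circ H_n=H_{n+1}.$$
\end{lemma}

\begin{proof}
Let $\tilde H_n:=F_n/V_n$. By \eqref{E:pull}, the map $\tilde H_n f\tilde H_{n+1}^{-1}$ has constant slope $V_{n+1}/V_n\le d$. So if $f_n=\tilde H_nf\tilde H_n^{-1}$, this map is $g_n$, and $h_n=\tilde H_{n+1}\tilde H_n^{-1}$. The lemma follows by induction.
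\end{proof}

We shall use three elementary facts.

\begin{lemma}\label{L:elem}
\begin{enumerate}
\item If $(H_n)$ converges pointwise along a subsequence, then along it $(g_n)$ converges uniformly to a map of constant slope with at most $d$ laps, or to a constant.
\item Suppose $\alpha\circ\beta=\gamma$ and $\alpha'\circ\beta'=\gamma'$, where $\alpha$ is $C$-Lipschitz and $\beta'$ is onto. Then
$\|\alpha'-\alpha\|_\infty\le\|\gamma'-\gamma\|_\infty+C\|\beta'-\beta\|_\infty$.
\item Let $J_0,\dots,J_{t-1}$ be intervals with disjoint interiors, with $f(J_i)\subseteq J_{i+1}$ for $i<t-1$. If $J_i$ has $n_i$ turning points in its interior, then $f^t|_{J_0}$ has at most $\prod_i(n_i+1)\le2^{d-1}$ laps.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the map $g_n$ is determined by the values $H_n(f(c_i))$ and depends continuously on them. For (2), evaluate $\alpha'-\alpha$ at $\beta'(x)$. For (3), lap numbers are submultiplicative and $\sum n_i\le d-1$.
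\end{proof}

\section{Transfer operators}

\subsection{The transfer operator}
We use a version of Rugh's space of step functions of bounded variation \cite{Rugh}. Let $e_x$ be the indicator function of $(0,x]$, so that $e_0=0$. Let $X$ be the Banach space of functions on $(0,1]$ of the form
$$\varphi=\sum_{x\in(0,1]}b_xe_x,\qquad \|\varphi\|:=\sum_x|b_x|<\infty,$$
with complex coefficients. Its elements are left continuous, and $\|\varphi\|_\infty\le\|\varphi\|$. If $\varphi\in X$, then $|\varphi|\in X$, since the increments of $|\varphi|$ are dominated by the atomic measure $\sum|b_x|\delta_x$.

Define $\LL\varphi(y):=\sum_{f(x)=y}\varphi(x)$. Here, and for indicator functions $\chi_J$, we always take the left continuous version. The operator $\LL$ is positive, and $V_n(J)=\int\LL^n\chi_J$. Integrals are with respect to Lebesgue measure unless we say otherwise.

If $x$ lies in the $k$-th lap, which we take open on the left, then $\LL e_x=\pm e_{f(x)}+w$, where the sign and $w\in X$ depend only on $k$. Hence, as in \cite{Rugh}, $\LL=S+R$, where $Se_x=\pm e_{f(x)}$ has norm at most $1$ and $R$ has finite rank. So the spectrum of $\LL$ outside the closed unit disk consists of isolated eigenvalues of finite multiplicity. Since $V_n\le\|\LL^n\|\le2\ell(f^n)$, the spectral radius equals $\lambda$ when $\lambda>1$.

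\subsection{Spectral decomposition}
Suppose $\lambda>1$. Let $\kappa+1$ be the largest order of a pole of the resolvent on the circle $|z|=\lambda$. Let $\Omega$ be the finite set of $\omega$ with $|\omega|=1$ such that $\lambda\omega$ is a pole of that order. For $\omega\in\Omega$, let $P_\omega$ be the spectral projection at $\lambda\omega$, and set
$$Q_\omega:=\frac{(\LL-\lambda\omega)^\kappa P_\omega}{\kappa!\,(\lambda\omega)^\kappa},\qquad E_\omega:=Q_\omega(X),\qquad A_n:=\sum_{\omega\in\Omega}\omega^nQ_\omega .$$
Then $E_\omega$ is finite-dimensional and nonzero, and $\LL Q_\omega=Q_\omega\LL=\lambda\omega Q_\omega$. The Jordan decomposition gives
\begin{equation}\label{E:asym}
\|n^{-\kappa}\lambda^{-n}\LL^n-A_n\|=O(\varepsilon_n),
\end{equation}
where $\varepsilon_n=\rho^n$ for some $\rho<1$ if $\kappa=0$, and $\varepsilon_n=1/n$ otherwise.

Spectral decompositions of such operators go back to \cite{HK,BK}. We need the next statement without assuming transitivity or $\kappa=0$. Its proof adapts a classical argument on positive operators (see \cite{Sc}).

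\begin{proposition}\label{P:spec}
The operators $A_n$ are positive, $1\in\Omega$, and $\phi:=Q_1 1$ is nonnegative and nonzero. We have $|Q_\omega\varphi|\le Q_1\varphi$ for $\varphi\ge0$. Finally, there is $p\ge1$ such that $\omega^p=1$ for all $\omega\in\Omega$.
\end{proposition}

\begin{proof}
Choose $n_i\to\infty$ such that $(\xi/\lambda)^{n_i}\to1$ for every eigenvalue $\xi$ of modulus $\lambda$. Applying \eqref{E:asym} at the times $n+n_i$ shows that $A_n$ is positive. Now
$$Q_\omega=\lim_{N\to\infty}\frac1N\sum_{n<N}\bar\omega^nA_n,$$
and the limit is zero for $\omega\notin\Omega$. Hence $|Q_\omega\varphi|\le Q_1\varphi$ for $\varphi\ge0$, and $|Q_\omega\varphi|\le\|\varphi\|_\infty\phi$ for all $\varphi$. As $\Omega$ is nonempty, $\phi\ne0$ and $1\in\Omega$.

Let $T:=\LL/\lambda$, so that $T\phi=\phi$. Let $Y$ be the vector lattice of real $\psi\in X$ such that $|\psi|\le C\phi$ for some $C$. For $\psi\in Y$, the functions $T^n\psi$ are uniformly bounded. So the component of $\psi$ in the generalized eigenspaces of modulus $\lambda$ is a sum of eigenvectors, and it equals $\Pi\psi:=\lim_i T^{n_i}\psi$. Thus $\Pi$ is a positive projection of $Y$ onto a finite-dimensional $T$-invariant subspace $E\subseteq Y$. This subspace contains the real and imaginary parts of the elements of each $E_\omega$.

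In the pointwise order, $E$ is an Archimedean vector lattice, the supremum of $\psi$ and $\psi'$ being $\Pi\max(\psi,\psi')$. A finite-dimensional Archimedean vector lattice is order isomorphic to some $\mathbb R^r$ \cite{Sc}. On $E$, both $T$ and $T^{-1}=\lim_i T^{n_i-1}$ are positive, so $T$ permutes the coordinate rays. Hence some power $T^p|_E$ is diagonal with positive entries. Its eigenvalues have modulus one, so it is the identity.
\end{proof}

\section{Convergence in positive entropy}

\subsection{Maps of any degree}

\begin{definition}
For $\lambda>1$, the \emph{asymptotic period} $q(f)$ is the least $q\ge1$ such that $\int\psi=0$ for all $\psi\in E_\omega$ and all $\omega\in\Omega$ with $\omega^q\ne1$.
\end{definition}

By Proposition \ref{P:spec}, $q(f)$ is well defined and divides $p$.

\begin{theorem}\label{T:main}
Let $f$ be piecewise monotone with $h_{top}(f)>0$, and let $q=q(f)$. There are maps $H^{(r)},f^{(r)},g^{(r)},h^{(r)}$, indexed by $r\in\mathbb Z/q$, such that:
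\begin{enumerate}
\item $H_n-H^{(n)}$, $f_n-f^{(n)}$, $g_n-g^{(n)}$ and $h_n-h^{(n)}$ are $O(\varepsilon_n)$ uniformly;
\item $h^{(r)}$ is a bi-Lipschitz homeomorphism, $g^{(r)}$ has constant slope $s^{(r)}$, $f^{(r)}=g^{(r)}\circ h^{(r)}$, $\Theta(f^{(r)})=f^{(r+1)}$, and $s^{(0)}\cdots s^{(q-1)}=\lambda^q$;
\item each of the sequences $(H^{(r)})$, $(f^{(r)})$, $(g^{(r)})$ has least period $q$.
\end{enumerate}
In particular, the convergence of any one of $(H_n)$, $(f_n)$, $(g_n)$ is equivalent to
\begin{equation}\label{E:crit}
\int\psi=0\qquad\text{for all }\psi\in E_\omega,\ \omega\in\Omega\setminus\{1\}.
\end{equation}
In that case $h_n\to\id$, the sequences $(f_n)$ and $(g_n)$ have a common limit of constant slope $\lambda$, and $\lim H_n$ semiconjugates $f$ to it.
\end{theorem}

\begin{proof}
Let
$$a_r(x):=\int A_re_x=\sum_{\omega\in\Omega}\omega^r\int Q_\omega e_x .$$
The $e_x$ span a dense subspace of $X$, so the sequence $(a_r)$ has least period $q$. By \eqref{E:asym},
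$$n^{-\kappa}\lambda^{-n}F_n(x)=a_n(x)+O(\varepsilon_n)$$
uniformly in $x$. Hence each $a_r$ is continuous and nondecreasing.

On the finite-dimensional space $\bigoplus E_\omega$, the operator $\LL$ is invertible and $\int|\psi|$ is a norm. Since $A_r\chi_J\ge0$ and $A_{r+1}=\lambda^{-1}\LL A_r$, there is $C$ such that, for $x<y$,
\begin{equation}\label{E:bilip}
C^{-1}\big(a_r(y)-a_r(x)\big)\le a_{r+1}(y)-a_{r+1}(x)\le C\big(a_r(y)-a_r(x)\big).
\end{equation}
The average of the numbers $a_r(1)$ is $\int\phi>0$, so they are all positive. Set
$$H^{(r)}:=a_r/a_r(1),\qquad s^{(r)}:=\lambda\,a_{r+1}(1)/a_r(1).$$
Then $H_n=H^{(n)}+O(\varepsilon_n)$ and $s_n-s^{(n)}\to0$.

By \eqref{E:bilip}, there is a bi-Lipschitz homeomorphism $h^{(r)}$ with $h^{(r)}\circ H^{(r)}=H^{(r+1)}$. By Lemma \ref{L:elem}(1), $g_n$ converges along each residue class to a map $g^{(r)}$ of constant slope $s^{(r)}$, and $g^{(r)}\circ H^{(r+1)}=H^{(r)}\circ f$. Put $f^{(r)}:=g^{(r)}\circ h^{(r)}$. Lemma \ref{L:elem}(2), applied to the three identities of Lemma \ref{L:formulas}, gives (1). Passing to the limit in $f_{n+1}=h_n\circ g_n$ completes (2).

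We turn to (3). If $(H^{(r)})$ has period $t$, so does $(f^{(r)})$. If $(f^{(r)})$ has period $t$, so does $(g^{(r)})$, by uniqueness of the factorization. Suppose now that $(g^{(r)})$ has period $t$, and let $k_r:=h^{(r+t-1)}\circ\dots\circ h^{(r)}$. Then
$$g^{(r)}\circ k_{r+1}=k_r\circ g^{(r)} .$$
So the increasing homeomorphism $k_{r+1}$ permutes the turning points of $g^{(r)}$, and therefore preserves each lap. It follows that
$$s^{(r)}\|k_{r+1}-\id\|_\infty\le\|k_r-\id\|_\infty .$$
Going once around the cycle and using $\lambda^q>1$, we find $k_r=\id$ for all $r$. Thus $H^{(r+t)}=H^{(r)}$. Moreover $a_{r+t}(1)/a_r(1)=\lambda^{-t}s^{(r)}\cdots s^{(r+t-1)}$ is independent of $r$, so by periodicity it equals $1$. Hence $(a_r)$ has period $t$, and $q$ divides $t$.
\end{proof}

The set $\Omega$ is invariant under topological conjugacy, whereas \eqref{E:crit} depends on the coordinate. Let $\mathcal H$ be the set of increasing homeomorphisms of $I$, with the uniform topology.

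\begin{corollary}\label{C:coord}
Let $h_{top}(f)>0$, and let $\mathcal C$ be the set of $\theta\in\mathcal H$ such that the algorithm converges for $\theta f\theta^{-1}$. Then $\mathcal C$ is nonempty, and it is defined by finitely many linear equations. If $\Omega=\{1\}$, then $\mathcal C=\mathcal H$. Otherwise $\mathcal C$ is closed and nowhere dense.
\end{corollary}

\begin{proof}
The isometry $\varphi\mapsto\varphi\circ\theta^{-1}$ conjugates the two transfer operators. So \eqref{E:crit} becomes $\int\psi\,d\theta=0$ for $\psi\in E_\omega$, $\omega\ne1$. For $\psi=\sum b_xe_x$ this reads $\sum b_x\theta(x)=0$, a closed linear condition.

Since $\int\psi\,dF_r=\int\LL^r\psi=(\lambda\omega)^r\int\psi$, the normalization of $\sum_{r<p}\lambda^{-r}F_r$ belongs to $\mathcal C$. If $\Omega\ne\{1\}$, take $0\ne\psi\in E_\omega$ with $\omega\neq1$. Concentrating mass on an interval where $\psi$ is close to a nonzero constant gives $\theta_1\in\mathcal H$ with $\int\psi\,d\theta_1\ne0$. Then $(1-t)\theta+t\theta_1\notin\mathcal C$ for all $\theta\in\mathcal C$ and $0<t<1$.
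\end{proof}

\subsection{Maps of high entropy}
Let $\bar H(x):=\int Q_1e_x/\int\phi$. This map is continuous, nondecreasing and onto. Since $Q_1\LL=\lambda Q_1$, we have $|\bar H(f(J))|=\lambda|\bar H(J)|$ for $J$ inside a lap. Hence $\bar H\circ f=\bar g\circ\bar H$, where $\bar g$ has constant slope $\lambda$ and at most $d$ laps. Set
$$\lambda_d:=\sqrt{\lfloor (d+1)^2/4\rfloor}.$$

\begin{theorem}\label{T:threshold}
If $f$ has degree $d$ and $h_{top}(f)>\log\lambda_d$, then $q(f)=1$. Thus $(H_n)$, $(f_n)$, $(g_n)$ and $(h_n)$ all converge uniformly.
\end{theorem}

\begin{proof}
Suppose $q(f)>1$. Then for some $\omega\in\Omega\setminus\{1\}$, the function $x\mapsto\int Q_\omega e_x$ is not identically zero. By Proposition \ref{P:spec}, it is constant on the fibres of $\bar H$, so it has the form $B\circ\bar H$ with $B$ bounded. Let $\bar\LL$ be the transfer operator of $\bar g$. The nonzero functional $\Lambda(e_x):=B(x)$ on $X$ satisfies $\Lambda\circ\bar\LL=\lambda\omega\Lambda$, as one checks on the functions $\chi_{\bar H(J)}$ with $J$ inside a lap. So $\lambda\omega$ lies in the spectrum of $\bar\LL$, and there is $\psi\ne0$ with $\bar\LL\psi=\lambda\omega\psi$.

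As $\bar g$ has constant slope, $\int\bar\LL|\psi|=\lambda\int|\psi|=\int|\bar\LL\psi|$. So there is no cancellation in the sum defining $\bar\LL\psi$. For almost every $x$ with $\psi(x)\ne0$, we therefore have $\psi(\bar g x)\neq0$ and
$$\arg\psi(\bar gx)=\arg\psi(x)-\arg\omega .$$
Choose a nondegenerate interval $J$ on which $\psi\ne0$ and $\arg\psi$ varies by less than $\pi/p$. Let $J_n:=\bar g^n(J)$. If $J_n$ and $J_{n'}$ overlap, meaning that their interiors meet, then $\omega^{n}=\omega^{n'}$.

The variation of $\bar g^n$ on $J$ is unbounded. By Lemma \ref{L:elem}(3), some $J_a$ overlaps some $J_{a+m}$ with $m\ge1$. Consider the equivalence relation on $\{n\ge a\}$ generated by overlapping. It is preserved by $n\mapsto n+1$, and $n\sim n+m$. Hence it is congruence modulo some $t$. We have $\omega^t=1$, so $t\ge2$. The unions of the $J_n$ over the classes are intervals $T_0,\dots,T_{t-1}$ with disjoint interiors, and $\bar g(T_i)\subseteq T_{i+1}$ cyclically.

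The variation of $\bar g^t$ on $T_0$ is $\lambda^t|T_0|$. Lemma \ref{L:elem}(3) therefore gives
$$\lambda^t\le\prod_{i<t}(n_i+1),\qquad\text{where }\sum_{i<t}n_i\le d-1 .$$
If $t=2$, then $\lambda\le\lambda_d$. If $t\ge3$, the inequality between the geometric and arithmetic means gives
$\lambda\le\frac{d+2}{3}\le\frac12\sqrt{d(d+2)}\le\lambda_d$, since $d\geq 2$.
\end{proof}

\begin{remark}
A small change makes the algorithm converge for every map of positive entropy. At each step, conjugate by $(\id+sh)/(1+s)$ instead of $h$, where $s$ is the slope of $g$. After $n$ steps the conjugacy is $x\mapsto\int(1+\LL)^ne_x/\int(1+\LL)^n1$. The only spectral value of $1+\LL$ of maximal modulus is $1+\lambda$, so these conjugacies tend uniformly to $\bar H$. By Lemma \ref{L:elem}(2), the conjugated maps tend uniformly to $\bar g$.
\end{remark}

\subsection{Unimodal maps}\label{S:uni}
Here the criterion can be read from the critical orbit. Let $d=2$, $f(0)=f(1)=0$ and $x_j:=f^j(c_1)$. Put $\epsilon(x):=1$ for $x\le c_1$ and $\epsilon(x):=-1$ otherwise. Let $\eta_j:=\epsilon(x_1)\cdots\epsilon(x_j)$, with $\eta_0=1$. The kneading series is $D(t):=\sum_{j\ge0}\eta_jt^j$. (If $c_1$ is periodic, the choice of $\epsilon(c_1)$ changes $D$ only by a factor with no zeros or poles in the unit disk.) We recall two known facts.

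\begin{itemize}
\item[(a)] If $\lambda>\sqrt2$, then $1/\lambda$ is a simple zero of $D$, and the only zero in $|t|\le1/\lambda$ \cite[Proposition 3.13]{Ti}.
\item[(b)] If $1<\lambda\le\sqrt2$, then $f$ is renormalizable of period two \cite{MT,dMvS}. Namely, let $\beta>c_1$ be the fixed point and $\beta'<c_1$ its other preimage. Then $f^2$ restricts to a unimodal map of $[\beta',\beta]$ of entropy $2\log\lambda$, and $D(t)=(1-t)\tilde D(t^2)$, where $\tilde D$ is the kneading series of this restriction.
\end{itemize}

\begin{theorem}\label{T:uni}
Let $f$ be unimodal with $\lambda>1$, and let $p$ be the power of $2$ such that $\sqrt2<\lambda^p\le2$. Then $\kappa=0$, $\Omega$ is the group of $p$-th roots of unity, and $q(f)$ is the least period of the sequence
$$w_r:=\sum_{j\equiv r \bmod p}\eta_j\lambda^{-j}x_{j+1},\qquad r\in\mathbb Z/p .$$
In particular, the algorithm converges if and only if $w_0=\dots=w_{p-1}$.
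\end{theorem}

\begin{proof}
We have $\LL\varphi=S\varphi+\sigma(\varphi)e_{x_1}$, where $Se_x=\epsilon(x)e_{f(x)}$ and $\sigma(e_x)=1-\epsilon(x)$. For $|t|<1$, set
$$\psi_t:=(1-tS)^{-1}e_{x_1}=\sum_{j\ge0}\eta_jt^je_{x_{j+1}} .$$
Then $1-t\sigma(\psi_t)=(1-t)D(t)$, and therefore
$$(1-t\LL)^{-1}\varphi=(1-tS)^{-1}\varphi+\frac{t\,\sigma((1-tS)^{-1}\varphi)}{(1-t)D(t)}\,\psi_t .$$
By (a) and repeated use of (b), the zeros of $D$ in $|t|\le1/\lambda$ are the points $\omega/\lambda$ with $\omega^p=1$, and they are simple. This gives $\kappa$ and $\Omega$, and shows that $E_{\bar\omega}=\mathbb C\psi_{\omega/\lambda}$. Finally, $\int\psi_{\omega/\lambda}=\sum_r\omega^rw_r$.
\end{proof}

\section{Convergence in zero entropy}

\begin{theorem}\label{T:zero}
Suppose that $h_{top}(f)=0$ and that $f^n$ does not converge uniformly to a constant. Then $s_n\to1$. Moreover:
\begin{enumerate}
\item if $d$ is odd, then $g_n$ converges uniformly to $x\mapsto x$ or to $x\mapsto 1-x$;
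\item if $f$ fixes both endpoints, or if $d\in\{2,4\}$, then $(f_n)$ and $(g_n)$ converge uniformly.
\end{enumerate}
\end{theorem}

Part (2) includes the map $2.8\,x(1-x)$, whose anomalous convergence was observed by Milnor \cite{Mi}. It does not extend to maps that exchange the endpoints: for a decreasing homeomorphism, $\Theta(f)(x)=1-f(1-x)$, so $(f_n)$ usually has period two.

\subsection{A ratio limit theorem}
In this subsection, $f$ satisfies the hypotheses of Theorem \ref{T:zero} and $f(0)=0$. Let $u(x):=\max_{[0,x]}f$. Then $f^n(I)=[0,u^n(1)]$, and these intervals decrease to $K=[0,b]$, where $b>0$ and $f(K)=u(K)=K$.

A \emph{plateau} is a maximal nondegenerate subinterval of $K$ on which $u$ is constant. There are at most $d$ plateaus; let $P$ be their union. On $K\setminus P$, the map $f=u$ is strictly increasing. By \eqref{E:pull},
\begin{equation}\label{E:u}
F_{n+1}(x)=F_n(u(x))+V_{n+1}(P\cap[0,x]),\qquad x\in K .
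\end{equation}
Set $U_n:=V_n(K)$ and $\Delta_n:=V_n(P)$. Taking $x=b$ gives $U_{n+1}=U_n+\Delta_{n+1}$.

We need the following description of zero entropy maps (Sm\'ital \cite{Sm}; see \cite[Chapter 5]{Rue}). \emph{If the $\omega$-limit set of $x$ is infinite, then there are sets $C_1\supseteq C_2\supseteq\cdots$ such that $C_k$ is a union of $2^k$ disjoint nondegenerate closed intervals cyclically permuted by $f$, and the orbit of $x$ enters every $C_k$.}

\begin{proposition}\label{P:ratio}
We have $\Delta_n/U_n\to0$.
\end{proposition}

\begin{proof}
This is clear if $(U_n)$ is bounded, so assume $U_n\to\infty$. By Helly's theorem, every sequence of times has a subsequence $(n_i)$ along which the limits
$$\mu_j(J):=\lim_i V_{n_i-j}(J)/U_{n_i}$$
exist for all $j\ge0$ and all closed intervals $J\subseteq K$. It suffices to show that $\mu_0(P)=0$. Call a nondegenerate interval $J$ \emph{null} if $V_n(J)$ is bounded. The $\mu_j$ are finitely additive and satisfy:
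\begin{itemize}
\item[(i)] $\mu_j(J)=\mu_{j+1}(f(J))$ if $J$ lies in a lap;
\item[(ii)] $\sum_{j\ge0}\mu_j(P)\le1$, because $\Delta_1+\dots+\Delta_n\le U_n$;
\item[(iii)] $\mu_j(J)=0$ if $J$ is null.
\end{itemize}

A \emph{germ} $\xi$ is a point $x\in K$ together with a side. Let $\mu_j(\xi)$ be the limit of $\mu_j(J)$ as $J$ shrinks to $x$ through closed one-sided neighbourhoods on that side. The map $f$ acts on germs, and $\mu_j(\xi)=\mu_{j+1}(f\xi)$. Splitting the monotone function $x\mapsto\mu_j([0,x])$ into its continuous and jump parts, we get
$$\mu_j(J)=\nu_j(J)+\sum_{\xi\subset J}\mu_j(\xi),$$
where $\nu_j$ is a non-atomic Borel measure. The $\nu_j$ also satisfy (i)--(iii), and (i) holds for all Borel subsets of a lap.

\smallskip
\textbf{Step 1: germs in $P$ have no mass.} Suppose that $\xi\subset P$ is based at $x$ and $\mu_0(\xi)=\alpha>0$. Then $\mu_j(f^j\xi)=\alpha$ for all $j$. By (ii), $f^j\xi$ lies outside $P$ for all large $j$. From then on the orbit follows the monotone map $u$, so $f^j(x)$ is eventually monotone and tends to a fixed point $z$.

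If $f^j(x)=z$ for some $j$, then $f^k\xi$ is a fixed germ $\zeta$ for some $k$. So $\mu_j(\xi)=\mu_{j+k}(\zeta)$ is independent of $j$, contradicting (ii). Otherwise, for large $j$, $f$ maps the interval between $f^j(x)$ and $z$ monotonically into itself. This interval is null and contains $f^{j+1}\xi$, so $\alpha=0$, again a contradiction.

\smallskip
It remains to prove that $\nu_0(P)=0$. Let $M$ be the finite set of endpoints of the plateaus and of the laps of $f|_K$. Let $Z$ be the union of the null intervals. A union of nondegenerate intervals differs from the union of their interiors by a countable set, so $\nu_j(Z)=0$ for all $j$. Call $x$ \emph{typical} if its orbit avoids $M\cup Z$. By (i), $\nu_0$-almost every point is typical.

\smallskip
\textbf{Step 2: finite limit sets.} Suppose that the orbit of $x$ tends to a periodic orbit, of period $t$, without landing on it. Under $f^{2t}$ it then eventually converges monotonically from one side. As in Step 1, it enters a null interval, so $x$ is not typical.

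The eventually periodic points of $P$ form a countable union of Borel sets $B$ of the following kind: $B$ lies in a lap of some $f^k$, and $f^k(B)$ consists of fixed points of some $f^t$ lying in one lap of $f^t$. For such a set, (i) gives
$$\nu_j(B)=\nu_{j+k}(f^kB)=\nu_{j+k+t}(f^kB)=\nu_{j+t}(B).$$
Hence $\nu_0(B)=0$ by (ii).

\smallskip
\textbf{Step 3: infinite limit sets.} Let $\Gamma:=2^{d-1}$. Let $B_k$ be the union of all nondegenerate intervals $W\subseteq P$ such that
\begin{equation}\label{E:good}
\nu_0(W)\le \Gamma\,\nu_{2^k}(W).
\end{equation}
A compact subset of the union of their interiors is covered by finitely many of them, with no point in more than two. So $\nu_0(B_k)\le2\Gamma\nu_{2^k}(P)$. By (ii) and the Borel--Cantelli lemma, $\nu_0$-almost every point lies in only finitely many $B_k$. To finish, we show that a typical $x\in P$ with infinite limit set lies in $B_k$ for all large $k$.

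Take the sets $C_k$ for the map $f|_K$ and the point $x$. Among the points whose orbits enter $C_k$, declare $y$ and $y'$ equivalent if some iterate of $f$ maps the interval between them into $C_k$. The class $W_k(y)$ of $y$ is an interval, and
$$W_{k+1}(y)\subseteq W_k(y),\qquad f(W_k(y))\subseteq W_k(f(y)).$$
If $W_k(y)$ misses $M$, then $f$ maps it homeomorphically \emph{onto} $W_k(f(y))$. Indeed, let $J$ be the lap of $f|_K$ containing $y$. If $W_k(f(y))$ were not contained in $f(J)$, an endpoint of $J$ would belong to $W_k(y)$. So it is contained in $f(J)$, and its preimage in $J$ lies in $W_k(y)$.

The $2^k$ components of $C_k$ lie in distinct classes, since no iterate maps two of them into the same component. Let $\hat C_k$ be the union of these classes. The sets $\hat C_k$ are forward invariant and decrease with $k$. By (i) and Lemma \ref{L:elem}(3), each of these classes $L$ satisfies
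\begin{equation}\label{E:cycle}
\nu_j(L)\le \Gamma\,\nu_{j+2^k}(L)\qquad\text{for all }j\geq 0.
\end{equation}

Let $t_k$ be the first time at which the orbit of $x$ enters $\hat C_k$. Choose $k_0$ such that $M\cap\hat C_k$ is the same for all $k\ge k_0$. If $k\ge k_0$ and $t_{k_0}\le i<t_k$, then $W_k(f^ix)\subseteq\hat C_{k_0}\setminus\hat C_k$, so this class misses $M$.

For each of the finitely many $i\le t_{k_0}$, the class $W_k(f^ix)$ also misses $M$ when $k$ is large. Otherwise some $c\in M$ belongs to it for every $k$. The interval between $c$ and $f^ix$ is nondegenerate, and it is eventually mapped into each $C_k$. Its iterates are therefore pairwise disjoint. By Lemma \ref{L:elem}(3) it is null, which is impossible as $x$ is typical.

Hence, for large $k$, the interval $W:=W_k(x)$ lies in $P$, and $f^{t_k}$ maps it homeomorphically onto one of the classes $L$ forming $\hat C_k$. In particular $W$ is nondegenerate. By (i) and \eqref{E:cycle},
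$$\nu_0(W)=\nu_{t_k}(L)\le \Gamma\,\nu_{t_k+2^k}(L)=\Gamma\,\nu_{2^k}(W).$$
This is \eqref{E:good}, so $x\in B_k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:zero}}
The degree is odd exactly when $f(0)\ne f(1)$. In that case $f$ is onto, so $(V_n)$ is nondecreasing. Proposition \ref{P:ratio}, applied to $f^2$, gives $V_{2n+2}/V_{2n}\to1$, and hence $s_n\to1$. The map $g_n$ is $s_n$-Lipschitz and agrees with $f$ on $\partial I$, which proves (1).

In all remaining cases we may assume $f(0)=0$, after conjugating by $1-x$ if necessary. We first reduce from $I$ to $K$. Suppose that $u^n(1)>b$ for all $n$. Then $u$ is not constant to the right of $b$, so there $f=u$ is increasing near $b$, and $f(b)=b$. Thus, in every case, there is $N$ such that $f$ maps the possibly degenerate interval $K':=[b,u^N(1)]$ in such a way that $V_n(K')\to0$. If $x$ lies in a lap of $f^N$ with left endpoint $a$, then
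\begin{equation}\label{E:lap}
F_{n+N}(x)-F_{n+N}(a)=\pm\big(F_n(f^Nx)-F_n(f^Na)\big),
\end{equation}
and $f^N(I)=K\cup K'$. Summing over laps, we get for every $x\in I$
\begin{equation}\label{E:reduce}
F_{n+N}(x)=\sum_i\pm F_n(y_i)+o(1).
\end{equation}
Here there are at most $2d^N$ points $y_i\in K$, the points and signs do not depend on $n$, and the error is uniform in $x$.

\smallskip
\textbf{Case 1: $U_n\to\infty$.} For $x\in K$, let $J_i$ be the interval between $u^i(x)$ and $u^{i+1}(x)$. By \eqref{E:u},
$$V_{n+1}(J_i)=V_n(J_{i+1})+V_{n+1}(P\cap J_i).$$
The $u$-orbit of $x$ is monotone, and once two consecutive points lie in one plateau, it is constant from the next point on. So each plateau overlaps at most two of the $J_i$. Proposition \ref{P:ratio} gives, uniformly in $x$,
\begin{equation}\label{E:fund}
V_n(J_0)\le1+2d\max_{m\le n}\Delta_m=o(U_n).
\end{equation}
By \eqref{E:u}, $F_{n+1}-F_n=o(U_n)$ uniformly on $K$. By \eqref{E:reduce}, the same holds on $I$. As $V_n\ge U_n$, we obtain
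\begin{equation}\label{E:slow}
s_n\to1,\qquad\|H_{n+1}-H_n\|_\infty\to0 .
\end{equation}
Thus $h_n\to\id$ and $\|f_n-g_n\|_\infty\to0$, so it is enough to show that $(g_n)$ converges.

If $f(1)=1$, this is (1). If $d=2$, then $g_n(x)=s_n\min(x,1-x)$. Let $d=4$. If $c_2\le b$, the decreasing lap $[c_1,c_2]$ lies in $P$. The corresponding lap of $g_n$ then has length tending to zero, and $g_n(x)\to\min(x,1-x)$.

If $c_2>b$, then $P=[c_1,b]$ and $u=b$ on $P$. Let $x\in K$. If $u^i(x)=b$ for some $i$, then $F_n(x)/U_n\to1$ by \eqref{E:fund}. Otherwise $u^i(x)<c_1$ for all $i$, and $F_n(x)=u^n(x)\le1$. By \eqref{E:reduce}, $F_{n+N}/U_n$ converges pointwise on $I$, and its limit at $1$ is at least $1$. So $(H_n)$ converges pointwise, and Lemma \ref{L:elem}(1) applies.

\smallskip
\textbf{Case 2: $(U_n)$ is bounded.} Now $\sum\Delta_n<\infty$. Let $x\in K$. By \eqref{E:u}, $F_{n+1}(x)\ge F_n(x)$ for all $n$ if $u(x)\ge x$, and $F_{n+1}(x)\le F_n(x)+\Delta_{n+1}$ for all $n$ if $u(x)\le x$. So $(F_n)$ converges pointwise on $K$, and by \eqref{E:reduce} on $I$. Since $V_n\ge b$, it follows that $s_n\to1$ and that $(g_n)$ converges.

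It remains to treat $(h_n)$. Let $\Phi_n:=F_{n+1}\circ F_n^{-1}$ on $[0,U_n]$, extended by constants to a continuous function on $\mathbb R$. For $t=F_{n+1}(x)$ with $x\in K$, equation \eqref{E:u} gives
$$\Phi_{n+1}(t)\le F_{n+1}(u(x))+\Delta_{n+2}\le\Phi_n(t)+\Delta_{n+2}.$$
The inequality between the outer terms also holds for all other $t$. So $(\Phi_n)$ converges pointwise. For an interval $J\subseteq K$, we also have
$$V_n(u(J))\le V_{n+1}(J),\qquad V_{n+2}(J)\le V_{n+1}(u(J))+\Delta_{n+2}.$$
Hence the modulus of continuity of $\Phi_{n+1}$ exceeds that of $\Phi_n$ by at most $\Delta_{n+2}$. The sequence $(\Phi_n)$ is therefore equicontinuous, and it converges uniformly.

Apply \eqref{E:lap} for $n$ and $n+1$. On the image under $F_{n+N}$ of a lap of $f^N$, the map $F_{n+N+1}\circ F_{n+N}^{-1}$ has the form
$$t\mapsto\alpha_n\pm\Phi_n(\beta_n\pm t)+o(1).$$
The numbers $\alpha_n,\beta_n$ and the endpoints of these finitely many intervals converge. So $h_n(t)=F_{n+1}(F_n^{-1}(V_nt))/V_{n+1}$ converges uniformly, and so does $f_n=g_n\circ h_n$. \qed

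\begin{remark}\label{R:collapse}
Suppose instead that $f^n$ tends uniformly to a constant, which we may take to be $0$. If $f$ is $C^1$, then $s_n=\int|f'|\,\LL^n1/\int\LL^n1$ tends to $f'(0)\le1$, because $\LL^n1$ is supported on $f^n(I)$. Thus $\log^+s_n\to0$ for every piecewise monotone $C^1$ map of zero entropy.

If $f$ is unimodal, then $f(c_1)<c_1$. With $x_n=f^n(c_1)$, Lemma \ref{L:formulas} gives for $n\ge1$
$$V_n=2x_n,\qquad f_n(t)=\frac{f\big(2x_n\min(t,1-t)\big)}{2x_n}.$$
So $(f_n)$ and $(g_n)$ converge uniformly if $f$ is differentiable at $0$. Without differentiability, $s_n=x_{n+1}/x_n$ may oscillate.
\end{remark}

\section{Counterexamples}

\subsection{Sharpness of the entropy bound}
The following construction extends the multimodal example of \cite[Section 5.1]{Ti}.

\begin{proposition}\label{P:sharp}
For every $d\ge2$ there is a map of degree $d$ and entropy $\log\lambda_d$ for which $(f_n)$ and $(g_n)$ diverge.
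\end{proposition}

\begin{proof}
Let $k:=\lfloor\frac{d+1}2\rfloor$ and $l:=\lceil\frac{d+1}2\rceil$, so that $kl=\lambda_d^2$. Choose intervals $T_0=[a,z]$ and $T_1=[z,a']$ in $(0,1)$ with $\sqrt l\,|T_0|\ne\sqrt k\,|T_1|$. Let $f$ fix $z$, map $T_0$ onto $T_1$ with $k$ full laps, and map $T_1$ onto $T_0$ with $l$ full laps. Extend the two outermost laps monotonically so that $f(\partial I)\subseteq\partial I$. As $z$ is not a turning point, the degree is $k+l-1=d$.

Each component of $I\setminus[a,a']$ is mapped injectively, and its image meets only one of the two components. So a backward orbit that leaves $[a,a']$ does so and continues in at most two ways. Hence $V_n=O(\sum_{j\le n}\lambda_d^j)=O(\lambda_d^n)$. On the other hand, $\psi:=\sqrt l\,\chi_{T_0}-\sqrt k\,\chi_{T_1}$ satisfies $\LL\psi=-\lambda_d\psi$. Since $V_n$ is comparable to $n^\kappa\lambda^n$, we get $\lambda=\lambda_d$, $\kappa=0$ and $\psi\in E_{-1}$. As $\int\psi\ne0$, condition \eqref{E:crit} fails.
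\end{proof}

\subsection{The quadratic family}
For concave maps, no change of coordinate is needed to produce divergence.

\begin{theorem}\label{T:concave}
Let $f$ be a strictly concave unimodal map with $f(1-x)=f(x)$ and $f(0)=0$. If $\sqrt2<\lambda^{2^k}\le2$, then $q(f)=2^k$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{S:uni}, with $p=2^k$, and we may assume $k\ge1$. Renormalizing $k$ times gives intervals $T_0,\dots,T_{p-1}$ with disjoint interiors such that $x_{j+1}\in T_{j\bmod p}$. Set
$$\phi_r:=\sum_{j\equiv r\bmod p}\eta_j\lambda^{-j}e_{x_{j+1}} .$$
Then $w_r=\int\phi_r$ and $\psi_{\omega/\lambda}=\sum_r\omega^r\phi_r$. Since $\LL\psi_{\omega/\lambda}=\lambda\bar\omega\,\psi_{\omega/\lambda}$ whenever $\omega^p=1$, we have $\LL\phi_r=\lambda\phi_{r+1}$.

As $D(\omega/\lambda)=0$ for all these $\omega$, the coefficients of each $\phi_r$ sum to zero. So $\phi_r$ is supported on $T_r$. The sum of the $\phi_r$ spans $E_1$, which contains $\phi\ge0$. Hence the $\phi_r$ are nonzero and all have the same constant sign. Therefore
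$$\lambda\,\frac{w_{r+1}}{w_r}=\frac{\int\LL\phi_r}{\int\phi_r}=\frac{\int|f'|\,\phi_r}{\int\phi_r}$$
is a weighted average of $|f'|$ over $T_r$.

Now $|f'|$ is a strictly increasing function of $|x-\frac12|$. If $p=2$, then $T_1=[1-\beta,\beta]$ and $T_0\subseteq[\beta,1]$. If $p\ge4$, then $T_0$ and $T_{p/2}$ both lie in $[\beta,1]$. In either case the averages over $T_0$ and $T_{p/2}$ differ. So $p/2$ is not a period of $(w_r)$, and Theorem \ref{T:uni} gives $q(f)=p$.
\end{proof}

Combining this with Theorems \ref{T:main} and \ref{T:zero} and Remark \ref{R:collapse}, we obtain:

\begin{corollary}\label{C:quad}
Let $f(x)=ax(1-x)$ with $0<a\le4$. If $h_{top}(f)=0$ or $h_{top}(f)>\frac12\log2$, then $(f_n)$ and $(g_n)$ converge uniformly. If
$$2^{-k-1}\log2<h_{top}(f)\le2^{-k}\log2\qquad\text{with }k\ge1,$$
then each of them tends exponentially fast to a cycle of least period $2^k$.
\end{corollary}

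Divergence thus occurs between the Feigenbaum parameter and the band-merging parameter, for $3.5699\ldots<a\le3.6785\ldots$

\subsection{Zero entropy}
Finally, asymptotic periodicity can fail when the entropy vanishes.

\begin{proposition}\label{P:six}
There is a map of degree $6$ and zero entropy, whose iterates do not tend to a constant, such that $(g_n)$ has uncountably many limit points.
\end{proposition}

\begin{proof}
On $[0,22]$, let $f$ be the piecewise linear map with vertices
$$(0,0),\ (2,5),\ (6,3),\ (10,13),\ (20,8),\ (21,13),\ (22,0).$$
It maps each of $K_1:=[0,8]$ and $K_2:=[8,13]$ onto itself. The intervals $J_i:=f^i([3,5])$ and $J_i':=f^i([11.5,13])$ are strictly nested, and they shrink to the fixed points $4$ and $12$. We have
\begin{gather*}
\LL\chi_{K_1}=\chi_{K_1}+2\chi_{J_0},\qquad\LL\chi_{K_2}=\chi_{K_2}+\chi_{J'_0},\\
\LL1=2\chi_{K_1}+4\chi_{K_2}+2\chi_{J_0},
\end{gather*}
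and $f$ is injective on $J_0$ and on $J_0'$.

Now conjugate $f$ to a map of $I$, using as length a non-atomic probability measure $m$ of full support. In this coordinate,
$$V_n(K_1)=m(K_1)+2\sum_{i<n}m(J_i),\qquad V_n(K_2)=m(K_2)+\sum_{i<n}m(J_i'),$$
and $V_{n+1}=2V_n(K_1)+4V_n(K_2)+O(1)$. So $V_n=O(n)$, and the entropy is zero.

The sequences $m(J_i)$ and $m(J_i')$ can be any sequences that start below $\frac14$ and decrease strictly to zero. Keep one nearly constant for a long time while the other decays geometrically, then exchange their roles, and repeat. In this way we arrange that $V_n(K_1)/V_n(K_2)$ has lower limit $0$ and upper limit $\infty$. In particular $V_n\to\infty$, so \eqref{E:slow} holds. The maximum of $g_n$ is
$$\frac{V_n(K_1)+V_n(K_2)}{V_n}=\frac{V_n(K_1)+V_n(K_2)}{2V_n(K_1)+4V_n(K_2)}+o(1).$$
This has both $\frac14$ and $\frac12$ as limit points, and by \eqref{E:slow} its successive differences tend to zero. So every number in $[\frac14,\frac12]$ is the maximum of some limit of the equicontinuous sequence $(g_n)$.
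\end{proof}

\end{document}
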